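\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{coroB}{Corollary B}
\newtheorem*{coroC}{Corollary C}
\newtheorem*{theoD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{exem}[theo]{Example}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
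\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Vector bundles and constant Jordan type]{The realization problem for vector bundles\\ and modules of constant Jordan type\\ in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We study the vector bundles on projective space which come from modular representations of elementary abelian $p$-groups, when the prime $p$ is odd.

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $E=\langle g_1,\dots,g_r\rangle\simeq(\Z/p)^r$, with $r\geq 2$. The elements $X_i=g_i-1$ identify the group algebra $kE$ with $k[X_1,\dots,X_r]/(X_1^p,\dots,X_r^p)$, and we call $V$ their linear span. All $kE$-modules are finite dimensional. Following Carlson, Friedlander and Pevtsova \cite{CFP}, a module $M$ has \emph{constant Jordan type} $[p]^{a_p}\cdots[1]^{a_1}$ if every nonzero element of $V$ acts on $M$ with exactly $a_j$ Jordan blocks of length $j$, for each $j$. The \emph{stable} type is obtained by forgetting $a_p$.

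Let $\PP\simeq\PP^{r-1}$ be the space of lines in $V$, let $L=\cO(-1)\subset V\otimes\cO$ be the tautological line bundle, and set $\widetilde M=M\otimes\cO$. The action of $V$ gives a morphism $\theta:\widetilde M\otimes L\to\widetilde M$, introduced by Friedlander and Pevtsova \cite{FP}. Benson and Pevtsova \cite{BP} attached to it the sheaves
\[
\cF_j(M)=\frac{\Ker\theta\cap\Img\theta^{j-1}}{\Ker\theta\cap\Img\theta^{j}},\qquad 1\leq j\leq p,
\]
where kernels and images are twisted so as to lie in $\widetilde M$. If $M$ has constant Jordan type, then $\cF_j(M)$ is a vector bundle of rank $a_j$.

The \emph{realization problem} asks which vector bundles are of the form $\cF_1(M)$, with $M$ of stable constant Jordan type $[1]^s$. We write $F:\PP\to\PP$ for the Frobenius morphism, which raises the homogeneous coordinates to the power $p$.

\bigskip

In \cite{BP}, Benson and Pevtsova solved this problem for $p=2$: every vector bundle occurs. For odd $p$ they found a sufficient condition and a necessary one. Every pull-back $F^*\cE$ occurs, and if a bundle occurs, then its Chern numbers $c_1,\dots,c_{p-2}$ are divisible by $p$. The theory is developed further in \cite{Be} and \cite{BC}. The two conditions are far apart, and to our knowledge the problem has remained open for every odd prime. We solve it:

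\begin{theoA}
Assume that $p$ is odd, and let $\cF$ be a vector bundle of rank $s$ on $\PP$. The following are equivalent:
\begin{enumerate}
\item $\cF\simeq\cF_1(M)$ for a module $M$ of stable constant Jordan type $[1]^s$;
\item $\cF\simeq\cF_1(M)$ for a module $M$ of constant Jordan type with no block of length $2$;
\item $\cF$ admits a connection, not necessarily integrable;
\item $\cF\simeq F^*\cE$ for a vector bundle $\cE$ on $\PP$.
\end{enumerate}
The bundle $\cE$ is then unique up to isomorphism. If $p\geq5$, it can be chosen to depend functorially on the module $M$ in {\rm(1)}.
\end{theoA}

The implication $(4)\Rightarrow(1)$ is the theorem of \cite{BP}. The new point is that its converse holds, even under the weaker hypothesis (2). This strengthens the known congruences, and adds restrictions which Chern numbers do not detect:

\begin{coroB}
Assume that $p$ is odd, and let $M$ have constant Jordan type with no block of length $2$. Then $p^m$ divides $c_m(\cF_1(M))$ for $1\leq m\leq r-1$. Moreover, the restriction of $\cF_1(M)$ to any line is a sum of line bundles whose degrees are all divisible by $p$.
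\end{coroB}

For instance, the Horrocks--Mumford bundle on $\PP^4$ has rank $2$ and Chern numbers $(c_1,c_2)=(5,10)$. The congruences of \cite{BP} exclude its twists only for $p\geq7$. Corollary B excludes them for every odd $p$, since $c_1^2-4c_2=-15$ is invariant under twisting and is not divisible by $p^2$.

We also obtain the answer when blocks of length $p-1$ are allowed:

\begin{coroC}
Assume that $p\geq5$. The pairs $(\cF_1(M),\cF_{p-1}(M))$, for $M$ of stable constant Jordan type $[p-1]^{s'}[1]^s$, are up to isomorphism exactly the pairs $(F^*\cE,\,F^*\cE'\otimes\cO(1))$, with $\cE$ and $\cE'$ vector bundles of ranks $s$ and $s'$.
\end{coroC}

\begin{rema}
The hypothesis on blocks of length $2$ cannot be removed. As soon as they are allowed, every vector bundle is a direct summand of some $\cF_1(M)$, see Proposition~\ref{prop:summand}. We do not determine which bundles are equal to $\cF_1(M)$ in the presence of such blocks.
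\end{rema}

\medskip

Our starting point is a construction from the theory of Higgs bundles. In their work on maximal representations, which builds on \cite{KM}, Chaput and Maubon \cite[\S\S2.3 and 4.3]{CM} pull a Higgs bundle back to the projectivized tangent bundle and evaluate a nilpotent component of the Higgs field on the tautological line. They then form its weight filtration, whose graded pieces are paired by the powers of that component, and examine how the rest of the Higgs field acts on the resulting subsheaves.

A $kE$-module is a vector space with a linear family of commuting nilpotent operators, just like a fiber of a nilpotent Higgs bundle, and $\PP$ plays the role of a projectivized tangent space. The same construction therefore applies to $\theta$, and the sheaves $\cF_j(M)$ are the graded pieces of the filtration induced on $\Ker\theta$ (see~\ref{subsec:weight}). Here the other components of the Higgs field are the derivatives of $\theta$. Since they commute with $\theta$, differentiation raises the weight by a controlled amount (see~\ref{subsec:derivation}). When there is no block of length $2$, the pieces of weight $\pm1$ disappear, and the trivial connection of $\widetilde M$ induces a connection on the piece of weight $0$, which is $\cF_1(M)$ (see~\ref{subsec:connection}).

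For $p\geq5$ and stable type $[1]^s$, we show that this connection is integrable with zero $p$-curvature, so that Cartier's descent theorem applies. In general it is not integrable (Example~\ref{exem:three}). We therefore prove a descent theorem which makes no assumption on curvature. It holds on any smooth projective toric variety, with $F$ raising the homogeneous coordinates to the power $p$:

\begin{theoD}
Let $Z$ be a smooth projective toric variety over $k$. A vector bundle on $Z$ admits a connection if and only if it is isomorphic to $F^*\cE$ for some vector bundle $\cE$. In particular, if it admits a connection, then it admits an integrable one.
\end{theoD}

The last assertion answers, for these varieties, the analogue in characteristic $p$ of a question raised by Atiyah \cite{At57} over the complex numbers. On $\PP^1$, Theorem D follows from the splitting of vector bundles; see \cite{BS} for connections on curves. For integrable connections with nilpotent $p$-curvature, descent statements of this kind belong to the theory of Ogus and Vologodsky \cite{OV}. We have not found the general statement in the literature. Its proof uses the projector from Katz's proof of Cartier's theorem \cite[Theorem 5.1]{Ka}, together with the fact that on $Z$ all the curvature terms lie in a nilpotent ideal.

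Since $k$ is perfect, $F$ differs from the absolute Frobenius by an automorphism of the underlying scheme, so both give the same class of pull-backs. Sections~\ref{sec:filtration} and~\ref{sec:descent} are valid for every prime. Elsewhere we make the following

\begin{assu}
The prime $p$ is odd.
\end{assu}

\section{Filtrations associated with a nilpotent endomorphism}\label{sec:filtration}

This section contains the linear algebra needed in Section~\ref{sec:connection}. We fix a module $N$ over a commutative ring and a nilpotent endomorphism $t$ of $N$. Everything applies equally to sheaves of modules, by looking at stalks.

\subsection{The weight filtration on the kernel and on the cokernel}\label{subsec:weight}\hfill\medskip

As in \cite[\S2.3]{CM}, we use the following expression for the classical weight filtration of $t$ (see \cite[\S1.6]{De}):
\[
W_j=\sum_{\ell\geq0,\ j+\ell+1\geq0}\Ker t^{j+\ell+1}\cap\Img t^{\ell},\qquad j\in\Z .
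\]

\begin{nota}
We set $K=\Ker t$ and $C=\Coker t$, and we write $[w]$ for the class in $C$ of an element $w\in N$. We let $K_j=K\cap W_j$, and we let $C_j$ be the image of $W_j$ in $C$.
\end{nota}

\begin{lemm}\label{lemm:weight}
We have $C_{-1}=0$, and for every $j\geq0$:
\begin{enumerate}[(a)]
\item $K_{-j}=K\cap\Img t^j$, and $C_j$ is the image of $\Ker t^{j+1}$ in $C$;
\item $t^j$ induces an isomorphism $C_j/C_{j-1}\simeq K_{-j}/K_{-j-1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Only the terms with $\ell\geq j$ contribute to $W_{-j}$, so $W_{-j}\subset\Img t^j$. The term $\ell=j$ is $K\cap\Img t^j$. This gives the first formula of (a), and also $C_{-1}=0$. In $W_j$, the terms with $\ell\geq1$ vanish in $C$ and the term $\ell=0$ is $\Ker t^{j+1}$. This gives the second formula.

The map $\Ker t^{j+1}\to K_{-j}/K_{-j-1}$ induced by $t^j$ is onto. An element $w$ is in its kernel if and only if $t^jw=t^{j+1}u$ for some $u$, that is, if and only if $w\in\Ker t^j+\Img t$. The surjection $\Ker t^{j+1}\to C_j/C_{j-1}$ has the same kernel, whence (b).
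\end{proof}

In particular, $v\mapsto[v]$ identifies $K/K_{-1}$ with $C_0$.

\subsection{Behaviour under differentiation}\label{subsec:derivation}\hfill\medskip

Let $\partial$ be an additive endomorphism of $N$ such that $t'=[\partial,t]$ commutes with $t$. By induction on $j\geq0$,
\begin{equation}\label{equa:leibniz}
\partial\, t^{j+1}-t^{j+1}\partial=(j+1)\,t'\,t^{j}.
\end{equation}

\begin{lemm}\label{lemm:transversal}
We have $\partial(\Ker t^j)\subset\Ker t^{j+1}$ and $\partial(\Img t^{j+1})\subset\Img t^j$. In particular, $[\partial v]\in C_1$ for $v\in K$, and $[\partial v]=0$ for $v\in K_{-2}$.
\end{lemm}

\begin{proof}
If $t^jv=0$, then \eqref{equa:leibniz} gives $t^{j+1}\partial v=0$. For any $w$, it gives $\partial(t^{j+1}w)=t^j\big(t\,\partial w+(j+1)t'w\big)$. The last assertion is the case $j=1$, by Lemma~\ref{lemm:weight}(a).
\end{proof}

The next statement is the source of our connection.

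\begin{prop}\label{prop:induced}
Assume that $K_{-1}=K_{-2}$. Then the rule $[v]\mapsto[\partial v]$, for $v\in K$, defines an additive endomorphism of $C_0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:weight}(b) the hypothesis implies $C_1=C_0$, so $[\partial v]\in C_0$ by Lemma~\ref{lemm:transversal}. If $v\in K$ and $[v]=0$, then $v\in K_{-1}=K_{-2}$, and $[\partial v]=0$ by the same lemma.
\end{proof}

\section{Frobenius descent without integrability}\label{sec:descent}

In this section we prove Theorem D. We first work with graded modules.

\begin{nota}
Let $\Lambda$ be a free abelian group of finite rank and let $S=k[Y_1,\dots,Y_r]$ be graded by $\Lambda$, with $Y_i$ of degree $\lambda_i$. We assume given a homomorphism $\phi_0:\Lambda\to\Z$ such that $\phi_0(\lambda_i)>0$ for all $i$. For projective space, $\Lambda=\Z$, $\lambda_i=1$ and $\phi_0=\mathrm{id}$.

We set $S'=k[Y_1^p,\dots,Y_r^p]$ and $\sA=\{0,\dots,p-1\}^r$. The monomials $Y^\alpha$, $\alpha\in\sA$, form a basis of $S$ over $S'$, and $\alpha!=\alpha_1!\cdots\alpha_r!$ is invertible in $k$ for $\alpha\in\sA$.
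\end{nota}

\subsection{The restricted Weyl algebra}\label{subsec:weyl}\hfill\medskip

Let $\cD$ be the $k$-algebra generated by $Y_1,\dots,Y_r,\partial_1,\dots,\partial_r$ with the relations
\[
[Y_i,Y_j]=[\partial_i,\partial_j]=0,\qquad[\partial_i,Y_j]=\delta_{ij},\qquad\partial_i^p=0 .
\]
Set $e=\prod_{i=1}^r\big(1-(Y_i\partial_i)^{p-1}\big)$. The following identities are classical.

\begin{lemm}\label{lemm:weyl}
In $\cD$ we have $e^2=e$, $Y_i\partial_i\,e=0$ and, for $\alpha,\beta\in\sA$,
\[
\sum_{\gamma\in\sA}\frac1{\gamma!}\,Y^\gamma e\,\partial^\gamma=1,
\qquad
\frac1{\alpha!}\,e\,\partial^\alpha Y^\beta e=\delta_{\alpha\beta}\,e .
\]
\end{lemm}

\begin{proof}
The algebra $\cD$ acts on $S$ by $S'$-linear operators. Every element of $\cD$ can be written $\sum_{\alpha\in\sA}f_\alpha\partial^\alpha$ with $f_\alpha\in S$. If $\alpha$ has minimal length among the indices with $f_\alpha\neq0$, this element sends $Y^\alpha$ to $\alpha!f_\alpha\neq0$. So the action is faithful, and it is enough to check the identities on $S$.

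Now $Y_i\partial_i$ multiplies $Y^\beta$ by $\beta_i$. Hence $e$ fixes $1$ and kills $Y^\beta$ for all nonzero $\beta\in\sA$. It follows that $\frac1{\alpha!}e\,\partial^\alpha$ sends an element of $S$ to its coordinate on $Y^\alpha$, which lies in $S'$. The four identities follow.
\end{proof}

\subsection{Graded modules with a connection}\label{subsec:graded}\hfill\medskip

\begin{defi}\label{defi:graded}
Let $N$ be a finitely generated graded $S$-module. A \emph{graded connection} on $N$ is a family of $k$-linear maps $D_i:N\to N$, homogeneous of degree $-\lambda_i$, such that:
\begin{enumerate}[(a)]
\item $[D_i,Y_j]=\delta_{ij}$ for all $i,j$;
\item for all $\phi\in\Hom(\Lambda,\Z)$ and $\lambda\in\Lambda$, the operator $\sum_i\phi(\lambda_i)Y_iD_i$ acts on $N_\lambda$ as multiplication by $\phi(\lambda)$.
\end{enumerate}
No condition is imposed on $[D_i,D_j]$ or on $D_i^p$.
\end{defi}

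We fix such a module with a graded connection. Let $J$ be the span of the homogeneous $S$-linear endomorphisms of $N$ whose degree $\lambda$ satisfies $\phi_0(\lambda)<0$. Let $\cA\subset\End_k(N)$ be the unital subalgebra generated by $J$, the $Y_i$ and the $D_i$, and let $I=J\cA$. By (a), the elements of $\cA$ are $S'$-linear.

\begin{lemm}\label{lemm:nilpotent}
The subspace $I$ is a nilpotent two-sided ideal of $\cA$, and there is a homomorphism $\cD\to\cA/I$ sending $Y_i$ to $Y_i$ and $\partial_i$ to $D_i$.
\end{lemm}

\begin{proof}
We grade $N$ by $\Z$ using $\phi_0$. Since $N$ is finitely generated and $\phi_0(\lambda_i)>0$, the degrees of $N$ are bounded below. A product of $n$ homogeneous elements of $J$ is $S$-linear and lowers the degree by at least $n$. For $n$ large it kills a finite set of homogeneous generators, so $J^n=0$.

If $f\in J$, then (a) and the Jacobi identity show that $[D_i,f]$ is $S$-linear. Its homogeneous components have negative degree, so $[D_i,f]\in J$. The relations $Y_if=fY_i$, $D_if=fD_i+[D_i,f]$ and $J^2\subset J$ then give $\cA J\subset J\cA$. Hence $I$ is a two-sided ideal and $I^n\subset J^n\cA=0$.

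Finally, $[D_i,D_j]$ commutes with every $Y_l$ by the Jacobi identity, and $[D_i^p,Y_l]=p\,\delta_{il}D_i^{p-1}=0$. Both $[D_i,D_j]$ and $D_i^p$ have negative degree, so they belong to $J\subset I$. The defining relations of $\cD$ therefore hold in $\cA/I$.
\end{proof}

\begin{prop}\label{prop:descent}
There is a finitely generated graded $S'$-submodule $N'\subset N$, with $N'_\lambda=0$ for $\lambda\notin p\Lambda$, such that multiplication $S\otimes_{S'}N'\to N$ is an isomorphism.
\end{prop}

\begin{proof}
Let $\epsilon_0=\prod_i\big(1-(Y_iD_i)^{p-1}\big)\in\cA$, the product being taken in any fixed order. It has degree $0$, and its class in $\cA/I$ is the image of $e$. Thus $\epsilon_0^2-\epsilon_0\in I$. Choose a power $q$ of $p$ such that $I^q=0$ and set $\epsilon=\epsilon_0^q$. Then
\[
\epsilon^2-\epsilon=(\epsilon_0^2-\epsilon_0)^q=0,\qquad\epsilon\equiv\epsilon_0\pmod I .
\]
We define $N'=\epsilon N$. It is a graded direct summand of the $S'$-module $N$, hence it is finitely generated.

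Write $D^\alpha=D_1^{\alpha_1}\cdots D_r^{\alpha_r}$ and consider the maps
\[
\Psi:(N')^{\sA}\to N,\quad(n_\alpha)\mapsto\sum_\alpha Y^\alpha n_\alpha,
\qquad
\Phi:N\to(N')^{\sA},\quad n\mapsto\Big(\frac1{\alpha!}\,\epsilon D^\alpha n\Big)_\alpha .
\]
Under the identification $S\otimes_{S'}N'=(N')^\sA$, the map $\Psi$ is the multiplication map. By Lemmas~\ref{lemm:weyl} and~\ref{lemm:nilpotent},
\[
\Psi\Phi=\sum_\alpha\frac1{\alpha!}\,Y^\alpha\epsilon D^\alpha\in 1+I .
\]
So $\Psi\Phi$ is invertible and $\Psi$ is onto. The map $\Phi\Psi$ is given by the matrix $\big(\frac1{\alpha!}\epsilon D^\alpha Y^\beta\epsilon\big)_{\alpha,\beta}$. By the same lemmas, it is the sum of the identity of $(N')^\sA$ and of a matrix with entries in $\epsilon I\epsilon$. Such a matrix is nilpotent, so $\Phi\Psi$ is invertible and $\Psi$ is injective.

It remains to find the degrees of $N'$. Let $\phi\in\Hom(\Lambda,\Z)$. Since $Y_i\partial_ie=0$, the operator $\sum_i\phi(\lambda_i)Y_iD_i\,\epsilon$ lies in $I$ and is nilpotent. By Definition~\ref{defi:graded}(b), it acts on $N'_\lambda$ as multiplication by $\phi(\lambda)$. If $N'_\lambda\neq0$, it follows that $p$ divides $\phi(\lambda)$ for all $\phi$, that is, $\lambda\in p\Lambda$.
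\end{proof}

\subsection{Vector bundles on toric varieties}\label{subsec:toric}\hfill\medskip

Let $Z$ be a smooth projective toric variety. We recall its homogeneous coordinates (\cite{Cox}, and \cite{Mu} over any field). The group $\Lambda=\Pic Z$ is free of finite rank. It grades the ring $S=k[Y_1,\dots,Y_r]$, where $\lambda_1,\dots,\lambda_r$ are the classes of the invariant prime divisors. There is an open set $U\subset\operatorname{Spec}S$, with complement of codimension at least $2$, and a principal bundle $\pi:U\to Z$ under the torus with character group $\Lambda$. A finitely generated graded $S$-module gives an equivariant coherent sheaf on $U$, hence a coherent sheaf on $Z$. The map $Y_i\mapsto Y_i^p$ induces the Frobenius morphism $F:Z\to Z$, which is finite and faithfully flat.

We take for $\phi_0$ the degree with respect to an ample line bundle. When $Z=\PP$, the open set $U$ is $V\setminus\{0\}$.

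\begin{proof}[Proof of Theorem D]
A pull-back $F^*\cE$ carries its canonical connection, which is integrable.

Conversely, let $\nabla$ be a connection on a vector bundle $\cF$, and set $N=H^0(U,\pi^*\cF)$. This graded $S$-module is finitely generated, because the complement of $U$ has codimension at least $2$, and the associated sheaf on $Z$ is $\cF$. Let $D_i$ be the covariant derivative along $\partial/\partial Y_i$ for the connection $\pi^*\nabla$.

We check that this is a graded connection. Let $(b_m)$ be a local frame of $\cF$, with $\nabla b_m=\sum_nb_n\otimes\omega_{nm}$. A section of degree $\lambda$ is locally $\sum_mf_m\,\pi^*b_m$, with functions $f_m$ of degree $\lambda$, and
\[
D_i(f_m\,\pi^*b_m)=\frac{\partial f_m}{\partial Y_i}\,\pi^*b_m+f_m\sum_n\Big\langle\pi^*\omega_{nm},\frac{\partial}{\partial Y_i}\Big\rangle\,\pi^*b_n .
\]
Thus $D_i$ has degree $-\lambda_i$ and satisfies (a). The vector field $\sum_i\phi(\lambda_i)Y_i\,\partial/\partial Y_i$ multiplies the functions of degree $\lambda$ by $\phi(\lambda)$. In particular it kills the functions coming from $Z$, so it pairs to zero with the forms $\pi^*\omega_{nm}$. This gives (b).

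Let $N'$ be given by Proposition~\ref{prop:descent}. We identify $S'$ with $S$ by the $k$-algebra isomorphism $Y_i^p\mapsto Y_i$, and we divide the degrees of $N'$ by $p$. Then $N'$ defines a coherent sheaf $\cE$ on $Z$, and $F^*\cE$ is the sheaf associated with $S\otimes_{S'}N'\simeq N$. Hence $F^*\cE\simeq\cF$. As $F$ is faithfully flat, $\cE$ is locally free.
\end{proof}

\section{The connection on the first bundle}\label{sec:connection}

\subsection{Setup}\label{subsec:setup}\hfill\medskip

We come back to $kE$-modules, and we let $Y_1,\dots,Y_r$ be the coordinates on $V$ dual to $X_1,\dots,X_r$. The \emph{Heller shift} $\Omega M$ is the kernel of a projective cover of $M$. If $M$ has stable constant Jordan type $[p-1]^{a_{p-1}}\cdots[1]^{a_1}$, then $\Omega M$ has stable constant Jordan type $[p-1]^{a_1}\cdots[1]^{a_{p-1}}$, see \cite[\S1]{CFP}. We shall use the following results.

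\begin{theo}[Benson--Pevtsova \cite{BP}]\label{theo:BP}\hfill
\begin{enumerate}[(a)]
\item If $M$ has constant Jordan type $[p]^{a_p}\cdots[1]^{a_1}$, then $\cF_j(M)$ is a vector bundle of rank $a_j$. In particular, $\cF_j(M)=0$ if $a_j=0$.
\item For such a module and $1\leq j\leq p-1$, we have $\cF_{p-j}(\Omega M)\simeq\cF_j(M)\otimes\cO(j-p)$.
\item For $p$ odd and for every vector bundle $\cE$ of rank $s$ on $\PP$, there is a module $M$ of stable constant Jordan type $[1]^s$ with $\cF_1(M)\simeq F^*\cE$.
\end{enumerate}
\end{theo}

A local frame of $L\subset V\otimes\cO$ is of the form $\sum_if_iX_i$. It defines a nilpotent endomorphism $t=\sum_if_iX_i$ of $\widetilde M$, which changes by a unit when the frame changes. The sheaves $K$, $C$, $K_j$ and $C_j$ of Section~\ref{sec:filtration} are therefore defined on all of $\PP$. By Lemma~\ref{lemm:weight},
\begin{equation}\label{equa:pieces}
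\cF_{j+1}(M)=K_{-j}/K_{-j-1},\qquad\cF_1(M)\simeq C_0 .
\end{equation}

\subsection{Construction of the connection}\label{subsec:connection}\hfill\medskip

A local vector field $\partial$ on $\PP$ acts on $\widetilde M=M\otimes\cO$ through the second factor.

\begin{prop}\label{prop:connection}
Let $M$ have constant Jordan type with no block of length $2$. The formula
\[
\nabla_\partial[v]=[\partial v],\qquad v\ \text{a local section of }K,
\]
defines a connection on $\cF_1(M)\simeq C_0$. A homomorphism between two such modules induces a horizontal morphism of bundles.
\end{prop}

\begin{proof}
The commutator $[\partial,t]=\sum_i\partial(f_i)X_i$ commutes with $t$, because the $X_i$ commute with each other. By Theorem~\ref{theo:BP}(a) and \eqref{equa:pieces}, we have $K_{-1}=K_{-2}$. So $\nabla_\partial$ is well defined by Proposition~\ref{prop:induced}.

The formula does not involve the frame of $L$. It is $\cO$-linear in $\partial$, and $\nabla_\partial[fv]=\partial(f)[v]+f\,\nabla_\partial[v]$. Hence it defines a connection on $\PP$. Finally, a homomorphism of modules gives a constant morphism of trivial bundles, which commutes with $t$ and with $\partial$.
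\end{proof}

\subsection{Curvature}\label{subsec:curvature}\hfill\medskip

We now assume that $M$ has stable constant Jordan type $[1]^s$. We work on the chart $Y_r\neq0$, with coordinates $y_i=Y_i/Y_r$ and vector fields $\partial_i=\partial/\partial y_i$, for $i<r$. We take
\[
t=y_1X_1+\dots+y_{r-1}X_{r-1}+X_r,
\]
so that $[\partial_i,t]=X_i$, and we write $\nabla_i$ for $\nabla_{\partial_i}$.

The sheaves $\cF_j(M)$ vanish for $2\leq j\leq p-1$, and $t^p=0$. Hence $K_{-1}=\Img t^{p-1}$. Let $v$ be a local section of $K$. Then $X_iv$ is a section of $K$, and it equals $-t\,\partial_iv$. So it lies in $K_{-1}$, and locally we may write
\begin{equation}\label{equa:u}
X_iv=t^{p-1}u_i .
\end{equation}

\begin{prop}\label{prop:curvature}
With this notation,
\begin{equation}\label{equa:curvature}
(\nabla_j\nabla_i-\nabla_i\nabla_j)[v]=-2\,\big[t^{p-3}(X_ju_i-X_iu_j)\big],
\end{equation}
and $\nabla_i^p=0$. In particular, if $p\geq5$, the connection $\nabla$ is integrable and has zero $p$-curvature.
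\end{prop}

\begin{proof}
By \eqref{equa:u}, the section $\partial_iv+t^{p-2}u_i$ lies in $K$. Since $p\geq3$, its class is $[\partial_iv]=\nabla_i[v]$. We may therefore differentiate it to compute
\[
\nabla_j\nabla_i[v]=[\partial_j\partial_iv]+(p-2)\,[t^{p-3}X_ju_i].
\]
This gives \eqref{equa:curvature}. The right hand side of \eqref{equa:curvature} vanishes in $C$ if $p\geq5$.

Now fix $i$ and write $\partial$, $X$, $u$ for $\partial_i$, $X_i$, $u_i$. Define $v_0=v$ and
\[
v_{m+1}=\partial v_m+t^{p-2}\partial^mu .
\]
We claim that $tv_m=0$ and $Xv_m=t^{p-1}\partial^mu$ for all $m$. This is true for $m=0$. If it is true for $m$, then
\begin{align*}
tv_{m+1}&=-Xv_m+t^{p-1}\partial^mu=0,\\
Xv_{m+1}&=\partial(t^{p-1}\partial^mu)+Xt^{p-2}\partial^mu
=p\,Xt^{p-2}\partial^mu+t^{p-1}\partial^{m+1}u=t^{p-1}\partial^{m+1}u .
\end{align*}
The claim follows, and it shows that $\nabla_i^m[v]=[v_m]$. Since $\partial^p=0$, we have
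\[
v_p=\sum_{m=0}^{p-1}\partial^{p-1-m}\,t^{p-2}\,\partial^mu=\big((\ad\partial)^{p-1}(t^{p-2})\big)u .
\]
The second equality is the identity $(a-b)^{p-1}=\sum_ma^{p-1-m}b^m$, applied to left and right multiplication by $\partial$. The matrix $t^{p-2}$ is a polynomial of degree at most $p-2$ in $y_i$, so $v_p=0$ and $\nabla_i^p=0$.

For $p\geq5$, the curvature and the $p$-curvature thus vanish on a dense open set. They are sections of vector bundles, so they vanish everywhere.
\end{proof}

The following example shows that the restriction $p\geq5$ is needed, so that Cartier's theorem alone does not give Theorem A.

\begin{exem}\label{exem:three}
Let $p=r=3$. We grade $kE$ by $\deg X_i=1$. Let $R=\Omega^2k$ be the kernel of the map $kE^3\to kE$ which sends the basis vectors $e_i$, placed in degree $1$, to the $X_i$. It has stable constant Jordan type $[1]$. It vanishes in degrees $<2$, and its component $R_2$ has the basis $\kappa_{12},\kappa_{13},\kappa_{23}$, where $\kappa_{ij}=X_ie_j-X_je_i$.

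Let $M=R\oplus kz$, with $z$ in degree $3$ and killed by all the $X_i$. We keep the action on the homogeneous components of $R$, with one exception: on the basis of $R_2$, we add $z$ to the value of $X_1$ at $\kappa_{23}$. Products of two or more of the $X_i$ are unchanged, so $M$ is a graded $kE$-module, with $M/kz=R$.

A nonzero $\xi\in V$ acts injectively on $R_2\subset R$, because multiplication by $\xi$ is injective on the degree $1$ part of $kE$. Hence $z\notin\xi M$, and $kz$ is a direct summand of $M$ as a $k[\xi]$-module. Therefore $M$ has stable constant Jordan type $[1]^2$, and $[z]$ is a nowhere vanishing section of $\cF_1(M)$.

Set $w=y_1e_1+y_2e_2+e_3$, and define in $R\otimes\cO$
\[
v=t^2w,\qquad u_1=X_1w-te_1=y_2\kappa_{12}+\kappa_{13},\qquad u_2=X_2w-te_2=-y_1\kappa_{12}+\kappa_{23}.
\]
We have $tv=0$ and $X_iv=t^2u_i$ for $i=1,2$, both in $R\otimes\cO$ and in $\widetilde M$. In $R\otimes\cO$ we have $X_2u_1-X_1u_2=t\kappa_{12}$. In $\widetilde M$ this becomes $X_2u_1-X_1u_2=t\kappa_{12}-z$. By \eqref{equa:curvature},
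\[
(\nabla_2\nabla_1-\nabla_1\nabla_2)[v]=-[z]\neq0 .
\]
\end{exem}

\section{Realizable vector bundles}\label{sec:realizable}

\subsection{Blocks of length two}\label{subsec:two}\hfill\medskip

A direct summand of a bundle with a connection has a connection. By Proposition~\ref{prop:connection} and Theorem D, when there is no block of length $2$, all the direct summands of $\cF_1(M)$ are thus Frobenius pull-backs. The standard link between vector bundles and matrices of constant rank shows that nothing of this remains when such blocks are allowed.

\begin{prop}\label{prop:summand}
Every vector bundle $\cF$ on $\PP$ is a direct summand of $\cF_1(M)$, for some module $M$ of stable constant Jordan type $[2]^{a_2}[1]^{a_1}$.
\end{prop}

\begin{proof}
Sufficiently high truncations of a finitely generated graded module have a linear resolution \cite{EG}. So for $m$ large there is an exact sequence
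\[
M_1\otimes\cO(-1)\xrightarrow{\ \sum Y_i\varphi_i\ }M_0\otimes\cO\longrightarrow\cF(pm)\longrightarrow0,
\]
with linear maps $\varphi_i:M_1\to M_0$. The first arrow has constant rank, since its cokernel is locally free.

Let $X_i$ act on $M'=M_1\oplus M_0$ by $\varphi_i$ on $M_1$ and by $0$ on $M_0$. Then $M'$ has constant Jordan type, with blocks of length at most $2$, and $\cF_1(M')=\Ker\theta/\Img\theta$ has $\cF(pm)$ as a direct summand. Take $M=\Omega^{2m}M'$. It has the same stable type as $M'$, and $\cF_1(M)\simeq\cF_1(M')\otimes\cO(-pm)$ by Theorem~\ref{theo:BP}(b).
\end{proof}

\subsection{Proof of the main results}\label{subsec:proof}\hfill\medskip

We need one more lemma.

\begin{lemm}\label{lemm:unique}
If $\cE$ and $\cE'$ are vector bundles on $\PP$ with $F^*\cE\simeq F^*\cE'$, then $\cE\simeq\cE'$.
\end{lemm}

\begin{proof}
The monomial basis of $S$ over $S'$ gives $F_*\cO\simeq\bigoplus_{j\geq0}\cO(-j)^{n_j}$, where $n_j$ is the number of $\alpha\in\sA$ of length $pj$. By the projection formula,
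\[
\bigoplus_j\cE(-j)^{n_j}\simeq\bigoplus_j\cE'(-j)^{n_j}.
\]
By the Krull--Schmidt theorem \cite{At56}, a vector bundle is determined by its class in the free abelian group on the isomorphism classes of indecomposable bundles. Twisting by $\cO(-1)$ permutes this basis and has no finite orbit, since it lowers degrees. The group is therefore a free $\Z[T,T^{-1}]$-module, where $T$ acts by this twist. The nonzero polynomial $\sum_jn_jT^j$ acts injectively on it, so $\cE$ and $\cE'$ have the same class.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $p\neq2$, (1) implies (2). Proposition~\ref{prop:connection} shows that (2) implies (3), and Theorem D that (3) implies (4). Theorem~\ref{theo:BP}(c) shows that (4) implies (1). The uniqueness of $\cE$ is Lemma~\ref{lemm:unique}.

Assume now that $p\geq5$. Cartier's theorem \cite[Theorem 5.1]{Ka} says that $F^*$ is an equivalence from vector bundles to vector bundles with an integrable connection of zero $p$-curvature. The inverse takes horizontal sections. By Propositions~\ref{prop:connection} and~\ref{prop:curvature}, it applies to $(\cF_1(M),\nabla)$ for every $M$ as in (1), and the resulting bundle $\cE$ is functorial in $M$.
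\end{proof}

\begin{proof}[Proof of Corollary B]
By Theorem A, $\cF_1(M)\simeq F^*\cE$. Since $F^*\cO(1)=\cO(p)$, we have $c_m(F^*\cE)=p^mc_m(\cE)$. Moreover, $F$ maps each line $\ell$ onto a line $\ell'$ by a morphism of degree $p$. If $\cE_{|\ell'}\simeq\bigoplus_i\cO(d_i)$, then $(F^*\cE)_{|\ell}\simeq\bigoplus_i\cO(pd_i)$.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $M$ have stable constant Jordan type $[p-1]^{s'}[1]^s$. Then $\Omega M$ has stable constant Jordan type $[p-1]^s[1]^{s'}$. As $p\geq5$, neither module has a block of length $2$. By Theorem A, both $\cF_1(M)$ and $\cF_1(\Omega M)$ are Frobenius pull-backs. By Theorem~\ref{theo:BP}(b), we have $\cF_{p-1}(M)\simeq\cF_1(\Omega M)\otimes\cO(1)$. So the pair has the stated form.

Conversely, let $\cE$ and $\cE'$ be given. By Theorem~\ref{theo:BP}(c), there are modules $M'$ and $M''$, of stable constant Jordan types $[1]^s$ and $[1]^{s'}$, with $\cF_1(M')\simeq F^*\cE$ and $\cF_1(M'')\simeq F^*(\cE'(1))$. The module $M=M'\oplus\Omega M''$ has stable constant Jordan type $[p-1]^{s'}[1]^s$. It satisfies $\cF_1(M)\simeq F^*\cE$ and
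\[
\cF_{p-1}(M)\simeq\cF_1(M'')\otimes\cO(1-p)\simeq F^*\cE'\otimes\cO(1).\qedhere
\]
\end{proof}

\end{document}
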